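\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Impurity-Induced Gap in Anisotropic Superconductors:\\
Exact Criterion for Any Strength and Angular Dependence of Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient condition for a gap in a singlet superconductor with non-magnetic impurities is derived in the self-consistent $T$-matrix approximation. The scattering may have any strength and angular dependence, and the Fermi surface any number of sheets. On a single sheet, an order parameter (OP) with positive average gives a gap exactly when its sum with the normal-state collision operator is positive definite. If such an OP changes sign, there is precisely one critical concentration. Above it the gap obeys a max--min formula and, at fixed OP, never decreases. The critical amplitudes are found in closed form.
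\end{abstract}
\maketitle

Impurities can remove the nodes of a superconducting order parameter (OP) when symmetry does not enforce them \cite{borkowski}. Pokrovsky and Pokrovsky \cite{PP} predicted that for a sign-changing OP with nonzero average this happens through a zero-temperature transition. They treated isotropic Born scattering, inferred the transition from the clean and dirty limits, and found an equation for the critical rate. They conjectured that the gap persists at all higher rates and confirmed this in the dirty limit. Related models with point impurities, or with constant amplitudes between bands, were studied in Refs.~\cite{PP2,preosti,golubov,mishra,shestakov}. Node lifting has since been reported in an irradiated iron pnictide \cite{mizukami}.

Real defects need be neither weak nor pointlike. For extended scatterers the critical temperature follows from a linear equation, but the density of states (DOS) requires nonlinear integral equations. These have been solved for special potentials with a few harmonics \cite{haran,kulic} or numerically, and we know of no general criterion for the gap. Here we show that a linear eigenvalue problem decides the question. We also prove the conjecture of Ref.~\cite{PP} in this general setting, in the stronger form that the gap is monotonic.

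We use the quasiclassical self-consistent $T$-matrix approximation \cite{serene,kulic}. The Fermi surface consists of finitely many smooth closed curves or surfaces, called sheets. Angular brackets denote the average over it with a smooth positive DOS weight, and $(\varphi,\psi)=\av{\bar\varphi\psi}$. The OP $\Delta(k)\not\equiv0$ is real and smooth. An impurity is described by its reaction matrix $K(k,k')$ in units of $1/\pi N_0$, where $N_0$ is the normal DOS. We take $K$ smooth, real and symmetric, as for a centrosymmetric defect, and of any magnitude. Kernels act by $(K\varphi)(k)=\av{K(k,\cdot)\varphi}$, functions act by multiplication, and $K_k=K(\cdot,k)$. The concentration enters through the energy $c=n_i/\pi N_0>0$.

At complex energy $z$, in a suitable Nambu basis, the equations are
\begin{gather}
[\hat h+ic\,\hat t(k,k),\,\hat g(k)]=0,\qquad \hat t=K-iK\hat g\,\hat t,
\label{eil}\\
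\hat h=\begin{pmatrix}0&\Delta+z\\ \Delta-z&0\end{pmatrix},\qquad
\hat g=\begin{pmatrix}0&w\\ 1/w&0\end{pmatrix}.\nonumber
\end{gather}
In terms of the usual renormalized quantities, $w^2=(\tilde\Delta+\tilde z)/(\tilde\Delta-\tilde z)$. From $\hat t=K(1-i\hat gK)[1+(\hat gK)^2]^{-1}$ one finds
\begin{equation}
t_{22}=t_{11}^{\,\rm T}=K(w+KwK)^{-1}w,\qquad
it_{12}=it_{12}^{\,\rm T}=Kw\,t_{22},
\label{blocks}
\end{equation}
and $w\to1/w$ interchanges the two Nambu indices. The diagonal entries of $\hat t(k,k)$ are equal and drop out of the commutator. With $A[w](k)=it_{12}(k,k)$, one equation remains:
\begin{equation}
w^2\bigl(\Delta-z+cA[1/w]\bigr)=\Delta+z+cA[w].
\label{main}
\end{equation}
The physical solution is continuous in $k$ and has $\im w>0$ for $\im z>0$. The DOS, relative to its normal value, is $\nu(k,\epsilon)=\frac12\im(w-1/w)$ at $z=\epsilon+i0$. The gap $E_g$ is the half-width of the largest interval about zero in which $\av\nu$ has no weight. The residual DOS $\nu_0$ is the lower limit of $\av\nu$ along $z=i\eta$, $\eta\to+0$.

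The normal-state scattering matrices are $T=K(1+iK)^{-1}$ and the unitary $S=1-2iT$. The Boltzmann collision operator is proportional to
\begin{equation}
(L\varphi)(k)=\av{|T_k|^2(\varphi(k)-\varphi)}.
\label{L}
\end{equation}
We assume that scattering mixes the whole Fermi surface: $K_k\not\equiv0$ for each $k$, and $L$ annihilates only constants. Since $L\ge0$ is a positive function minus a compact operator, the rest of its spectrum starts at some $\mu>0$. For several species in fixed proportions, all impurity terms are summed and the proofs apply term by term. The Born limit is included, with $A[w](k)=\av{K_k^2w}$, $S=1$, and all $T$-matrices equal to $K$.

Let $s(k)=\pm1$ be constant on each sheet. We call $s$ admissible if $1+isK$ is invertible, and then define
\begin{equation}
T_s=K(1+isK)^{-1},\qquad
(H_s\varphi)(k)=s(k)\Delta(k)\varphi(k)
+c\av{|T_s(k,\cdot)|^2\,(s(k)\,s\,\varphi(k)-\varphi)}.
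\label{Hs}
\end{equation}
Let $\lambda_s$ be the bottom of the spectrum of $H_s$, and $\Lambda$ the largest of the $\lambda_s$. The uniform signs are always admissible and give $\pm\Delta+cL$. We write $H=\Delta+cL$ and denote the bottom of its spectrum by $\lambda$.

Our results are the following five statements. The first four hold for any $\Delta(k)$, whatever interaction produces it.
\begin{enumerate}
\item $E_g>0$ if and only if $\Lambda>0$. If $\Lambda<0$, then $\nu_0>0$.

\item Let $\Delta$ change sign and $\av\Delta>0$. Then $\lambda(c)$ has exactly one zero,
\begin{equation}
c_\star=\sup_{\varphi\ne{\rm const}}\frac{-(\varphi,\Delta\varphi)}{(\varphi,L\varphi)},
\label{cstar}
\end{equation}
and there is a gap for every $c>c_\star$. On a single sheet $\nu_0>0$ for every $c<c_\star$. On several sheets each nonuniform $s$ adds at most one gapped interval below $c_\star$. If instead $\av\Delta=0$ and there is one sheet, $\nu_0>0$ for all $c$.

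\item Whenever $\lambda>0$,
\begin{equation}
E_g=\sup_{x}\,\min_k\,\frac{\Delta(k)+c\,Q[x](k)}{\cosh x(k)},
\label{maxmin}
\end{equation}
where $x$ runs over positive continuous functions and
\begin{equation}
Q[x](k)=\min_{q\in L^2}\Bigl\langle
\bigl(e^{x(k)+x}-1\bigr)|q|^2+\bigl(1-e^{x(k)-x}\bigr)|T_k+Sq|^2\Bigr\rangle .
\label{Q}
\end{equation}
In this range, at fixed $\Delta$, the gap is a nondecreasing function of $c$. It obeys $E_g\le\lambda\le\av\Delta$ and tends to $\av\Delta$ as $c\to\infty$.

\item Near a point where $\lambda=0$, let $u>0$ be the ground state of $H$, with $\av{u^2}=1$, and put
\begin{equation}
B=c\av{u\,C[u]},\qquad
C[u](k)=\bigl\langle u\,\bigl|S^\dagger[(u(k)-u)T_k]\bigr|^2\bigr\rangle .
\label{B}
\end{equation}
Then $B>0$ and, to leading order in $\lambda$ or $\epsilon$,
\begin{equation}
\begin{aligned}
E_g&\simeq\frac{4\lambda^{3/2}}{3\av u\sqrt{3B}} &&(\lambda>0),\\
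\nu(k,0)&\simeq2u(k)\,(|\lambda|/B)^{1/2} &&(\lambda<0),\\
\nu(k,\epsilon)&\simeq\sqrt3\,u(k)\,(\av u|\epsilon|/2B)^{1/3} &&(\lambda=0).
\end{aligned}
\label{crit}
\end{equation}

\item Let a separable weak-coupling interaction on a single sheet determine the OP, with a sign-changing form factor of positive average. Then the self-consistent ground state passes from gapless to gapped exactly once as $c$ grows. For Born scatterers with any kernel, point scatterers of any strength, and their mixtures, the OP is continuous there and $\lambda$ crosses zero linearly in $c$.
\end{enumerate}

The exponents in Eq.~(\ref{crit}) are the familiar ones of gap closing by magnetic impurities \cite{AG}. Cubic singularities and eigenvalue criteria for the support are also known for the Dyson equations of random matrix theory \cite{AEK,alt}, where the self-energy is linear in the Green function. What statement 4 adds is the amplitudes and the positivity of $B$ for every impurity potential considered.

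The proofs use three preliminary facts. The first concerns $A$. If the values of $w$ lie in an open half-plane bounded by a line through zero, $w+KwK$ is coercive and hence invertible. Whenever it is invertible, put $r_k=t_{22}(\cdot,k)$ and $f_k=it_{12}(\cdot,k)/w$. Equation~(\ref{blocks}) gives
\begin{equation}
K_k=r_k+Kf_k,\qquad wf_k=Kwr_k .
\label{rf}
\end{equation}
Inserting the first relation, or its complex conjugate, into $A[w](k)=\av{K_kwr_k}$ yields
\begin{equation}
A[w](k)=\av{w(r_k^2+f_k^2)}=\av{w(|r_k|^2+|f_k|^2)} .
\label{A}
\end{equation}
Thus $\im w>0$ implies $\im A\ge0$. By Eq.~(\ref{rf}), $A[w](k)$ is the stationary value of $\av{w[(K_k-Kf)^2+f^2]}$ with respect to $f$, so
\begin{equation}
\delta A(k)=\av{(r_k^2+f_k^2)\,\delta w}.
\label{dA}
\end{equation}
For $w>0$ the stationary value is a minimum over real $f$, and $A$ is therefore monotonic in $w$. This is the variational principle for the parallel sum of operators \cite{duffin}.

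Second, the physical solution exists and is unique. We use a holomorphic fixed-point argument, in the spirit of Ref.~\cite{helton}. Write Eq.~(\ref{main}) as
\[
w=\Phi_z[w]=(-D_+/D_-)^{1/2},\quad
D_+=z+\Delta+cA[w],\quad D_-=z-\Delta+cA[-1/w].
\]
Here $\im D_\pm\ge\im z$, and $\Phi_z$ is the geometric mean of the points $D_+$ and $-1/D_-$ of the upper half-plane. Suppose that two solutions $w_0,w_1$ have maximal hyperbolic distance $R>0$ over $k$. Join them by a family $w^\zeta$, $|\zeta|<1$, such that $(w^\zeta-w_0)/(w^\zeta-\bar w_0)$ is linear in $\zeta$ and has maximal modulus $|\zeta|$. Since $D_\pm$ omit a strip, the Schwarz--Pick lemma puts their values for $w_0$ and $w_1$ at a distance strictly below $R$. The geometric mean is holomorphic and cannot increase the larger of these two distances. This is a contradiction at the point where $R$ is attained.

For existence, take $z$ near $i\eta$ with $\eta$ large. Then $\Phi_z$ maps the constant $1$ and the ball $\max|w-i|\le3/4$ to within $O(1/\eta)$ of $i$. By Cauchy's estimate it contracts the ball of radius $1/2$, so the iterates $\Phi_z^n[1]$ converge. They are analytic with positive imaginary part for all $\im z>0$. The Schwarz--Pick lemma and Vitali's theorem extend the convergence to this half-plane, uniformly in $k$. The argument also allows complex $\Delta$ with $|\im\Delta|<\im z$, so $w$ is analytic in the amplitude of the OP. Uniqueness gives $w(-\bar z)=1/\overline{w(z)}$. Hence $\nu$ is even in $\epsilon$, and $|w|=1$ on the imaginary axis.

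Third, let $G=d-W$, where $d$ is a real continuous function and $W$ a continuous symmetric nonnegative kernel. For any continuous $y>0$,
\begin{equation}
(\varphi,G\varphi)=\av{|\varphi|^2\,Gy/y}
+\tfrac12\avv{Wyy'\,|\varphi/y-\varphi'/y'|^2},
\label{gs}
\end{equation}
where primes refer to the second variable. Hence $G\ge Gy/y$. The range of $d$ is the essential spectrum of $G$. If $G$ is strictly positive, then $d>0$, $G$ is invertible on continuous functions, and the Neumann series gives $G^{-1}1>0$.

We now prove statement 1, beginning with sufficiency. For admissible $s$ the operator $s+KsK=s(1+isK)(1-isK)$ is invertible, so $A$ is analytic near $w=s$. At $w=s$ the functions $r_k,f_k$ are real and $T_s(\cdot,k)=r_k-isf_k$. The kernels in Eqs.~(\ref{A}) and (\ref{dA}) both equal the symmetric kernel $|T_s|^2$. The function $w=s$ solves Eq.~(\ref{main}) at $z=0$, and the linearized equation is $H_s\,\delta w=z$. If $\lambda_s>0$, the implicit function theorem gives an analytic solution
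\begin{equation}
w=s+z\,H_s^{-1}1+O(z^2),
\label{local}
\end{equation}
real for real $z$. Since $H_s^{-1}1>0$, it has $\im w>0$ for small $z$ in the upper half-plane. By uniqueness it is the physical solution, and $E_g>0$.

For the converse put $z=i\eta$ and $y=\im w$, which equals $\nu$ on this axis. Now $A[1/w]=\overline{A[w]}$, so Eq.~(\ref{main}) says that $D_+=\Omega w$ with $\Omega=|D_+|$. The kernel $P(k,\cdot)=|r_k|^2+|f_k|^2$ is symmetric, because $t_{22}$ is Hermitian for $|w|=1$ and $t_{12}$ is symmetric. With $G=\Omega-cP$, Eqs.~(\ref{A}) and (\ref{gs}) give
\begin{equation}
Gw=\Delta+i\eta,\qquad Gy=\eta,\qquad G\ge\eta/y .
\label{G}
\end{equation}
Testing the last inequality on a constant, we obtain
\[
c\avv P\le\av\Omega\le\max|\Delta|+\eta+c\avv{K^2}^{1/2}\avv P^{1/2}.
\]
Thus $\hat t$ stays bounded in the Hilbert--Schmidt norm as $\eta\to0$. The identity $\hat t=K-iK\hat gK-K\hat g\hat t\hat gK$ then bounds its kernel together with all derivatives.

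Suppose that $\nu_0=0$. Along some sequence $\eta\to0$ we have $\av y\to0$, while $\hat t$, $D_+$ and $P$ converge with two derivatives to $\hat t_0$, $D_0$ and $P_0$. The function $D_0$ is real, since $\im D_+=\Omega y$. The limit $G_0=|D_0|-cP_0$ is a nonnegative operator.

We claim that $D_0$ has no zero. Let $D_0(k_0)=0$. By Eq.~(\ref{rf}) and $K_{k_0}\not\equiv0$, we have $P_0(k_0,\cdot)\not\equiv0$. Hence $cP_0\ge b>0$ on $U\times U'$, where $U$ is a neighborhood of $k_0$ and $U'$ is an open set disjoint from it. Let $1_U,1_{U'}$ be their indicators. Take $\varphi=a1_U/(|D_0|+\delta)+1_{U'}$ with $a=b\av{1_{U'}}$. Then
\begin{equation}
(\varphi,G_0\varphi)\le\av{|D_0|}-a^2\av{1_U/(|D_0|+\delta)} .
\label{node}
\end{equation}
The last average diverges as $\delta\to+0$. On a curve this holds at any zero of a $C^2$ function. On a surface there is either a line of simple zeros through $k_0$ or a bound $|D_0|\le{\rm const}\,|k-k_0|^2$, and both give a divergence. This contradicts $G_0\ge0$.

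Therefore $w$ converges uniformly to $s={\rm sign}\,D_0$, which is constant on each sheet. In the limit $(1+iK\hat g)(1-i\hat t_0\hat g)=1$ with $\hat g=s\tau_1$, where $\tau_1$ is a Pauli matrix. By the Fredholm alternative $s$ is admissible, and $G_0=H_s$. Thus $\nu_0=0$ implies $\Lambda\ge0$. If moreover $E_g>0$, then $\av y=O(\eta)$. Along our sequence $y=(\eta+cPy)/\Omega=O(\eta)$ uniformly in $k$, and Eq.~(\ref{G}) gives $\lambda_s>0$. Statement 1 follows.

For statement 2, note that each $\lambda_s(c)$ is an infimum of affine functions and so is concave. It is positive on at most one interval. Intervals with different $s$ are disjoint, since $w(k,0)=s(k)$ on them. Next write a real $\varphi$ as a constant $\varphi_0$ plus a part $\varphi_1$ of zero mean, and put $\Delta_1=\Delta-\av\Delta$. Then
\[
(\varphi,H\varphi)=\av\Delta\varphi_0^2+2\varphi_0(\Delta_1,\varphi_1)
+(c+\theta)(\varphi_1,L\varphi_1),\qquad|\theta|\le\max|\Delta|/\mu .
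\]
For $\av\Delta>0$ this form is strictly positive at large $c$, whereas $\lambda(0)=\min\Delta<0$. Being concave and nondecreasing, $\lambda$ has one zero. This is the least $c$ with $H\ge0$, which is Eq.~(\ref{cstar}). Problems with such an indefinite weight are familiar for elliptic operators \cite{brown}. Replacing $\theta$ by its extreme values and minimizing over $\varphi_1$ also gives
\begin{equation}
\Bigl|c_\star-\frac{(\Delta_1,L^{-1}\Delta_1)}{\av\Delta}\Bigr|\le\frac{\max|\Delta|}{\mu}.
\label{estimate}
\end{equation}
The other uniform sign has $\lambda_{-1}\le-\av\Delta<0$. If $\av\Delta=0$, the constant function has zero expectation value of $\pm\Delta+cL$ without being an eigenfunction, so $\lambda_{\pm1}<0$. The assertions about the DOS now follow from statement 1.

We turn to the size of the gap. For real $w>1$ put
\[
\gamma=\frac{w-1}{w+1}=e^{-x},\qquad
Q[x]=\frac{w^2A[1/w]-A[w]}{w^2-1}.
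\]
Equation~(\ref{main}) becomes
\begin{equation}
\Delta+cQ[x]=z\cosh x .
\label{real}
\end{equation}
We first show that this $Q$ is given by Eq.~(\ref{Q}). Fix $k$, and set $\alpha=e^{x(k)+x}-1$ and $\beta=1-e^{x(k)-x}$. The vectors $e_\pm=(w,\pm1)^{\rm T}/(w\pm1)$ satisfy $\hat ge_\pm=\pm e_\pm$. Expand $\hat t(\cdot,k)e_+(k)=p\,e_+-q\,e_-$. The equation for $\hat t$ reads
\[
p\,e_+-S(q\,e_-)=T_k\,e_+(k).
\]
The constant row $(1,1)$ gives $1$ on both $e_\pm$. The constant row $\ell=2(-1,w(k))/(w(k)-1)$ gives $\beta$ on $e_+$ and $-\alpha$ on $e_-$. Applying them and using $\beta(k)=0$, we find
\begin{equation}
p=T_k+Sq,\qquad \alpha q=-S^\dagger\beta p .
\label{pq}
\end{equation}
These are the stationarity conditions of the form in Eq.~(\ref{Q}). Its quadratic part is $e^{x(k)}(e^x-S^\dagger e^{-x}S)>0$, so $q$ is its minimizer. The minimum equals $(p-Sq,\beta p)=(T_k,\beta p)$. On the other hand, direct multiplication and $S^\dagger=1+2iT^\dagger$ give
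\[
2Q[x](k)=i\ell\,\hat t(k,k)e_+(k)=i(\alpha q)(k)=2(T_k,\beta p),
\]
as required. In the Born limit both expressions equal $\av{K_k^2(\cosh x-\cosh x(k))/\sinh x}$.

Let $\lambda>0$, so that $w(k,0)=1$. The functions $w$ and $-1/w$ map the upper half-plane to itself, and their spectral weights add up to $2\nu$. Both weights vanish on $(-E_g,E_g)$ for almost every $k$, and by continuity for every $k$. The spectral representation continues $w$ through this interval with bounds uniform in $k$. There it is real, strictly increasing in $\epsilon$ and, by Vitali's theorem, continuous in $k$. So for each $0<\epsilon<E_g$ we have $w>1$, and Eq.~(\ref{real}) has a positive solution $x$. The supremum in Eq.~(\ref{maxmin}) is therefore at least $E_g$.

Conversely, let a trial function give the value $\epsilon_0>0$, and let $v=\coth(x/2)>1$. This means that
\[
v^2\bigl(\Delta-\epsilon_0+cA[1/v]\bigr)\ge\Delta+\epsilon_0+cA[v].
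\]
Also $\Delta+cA[1]\ge\lambda>0$, since the range of this function is the essential spectrum of $H$. Take $1\le w\le v$ and $0\le\epsilon\le\epsilon_0$. By the monotonicity of $A$, the numerator and denominator of
\[
\Phi_\epsilon[w]^2=\frac{\Delta+\epsilon+cA[w]}{\Delta-\epsilon+cA[1/w]}
\]
are positive, and $1\le\Phi_\epsilon[w]\le v$. All iterates $\Phi_z^n[1]$ and their reciprocals are thus real and analytic on $[0,\epsilon_0]$. Their spectral weights converge weakly to those of the physical solution, which consequently has none in $(0,\epsilon_0)$. Statement 1 covers the point $\epsilon=0$. Hence $E_g\ge\epsilon_0$, and Eq.~(\ref{maxmin}) is proved.

The growth of the gap rests on the inequality
\begin{equation}
\frac{d}{da}\,\frac{Q[ax]}{a}\le0\qquad(a>0).
\label{mono}
\end{equation}
To prove it, write the weights in $Q[ax]/a$ as $\alpha=b_a(x(k)+x)$ and $\beta=-b_a(x(k)-x)$, with $b_a(t)=(e^{at}-1)/a$. One has $\partial_ab_a(t)=b_a(t)^2\chi(at)$, where $\chi(t)=-[t/(e^t-1)]'$. The function $t/(e^t-1)$ is convex on the real line, so $\chi$ decreases. At the minimum only the weights need be differentiated:
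\begin{align*}
\frac{d}{da}\frac{Q[ax](k)}{a}
&=\av{\chi(ax(k)+ax)|\alpha q|^2}-\av{\chi(ax(k)-ax)|\beta p|^2}\\
&\le\chi(ax(k))\,\av{|\alpha q|^2-|\beta p|^2}=0 .
\end{align*}
The last equality follows from Eq.~(\ref{pq}) and the unitarity of $S$. Now replace $c$ by $c/a$ and $x$ by $ax$, with $a<1$. The numerator in Eq.~(\ref{maxmin}) does not decrease and the denominator decreases. Hence $E_g(c/a)\ge E_g(c)$.

The choice $q=0$ in Eq.~(\ref{Q}) gives $Q\le L\gamma/\gamma$. Inside the gap Eq.~(\ref{real}) then implies $H\gamma\ge\epsilon\gamma$, so $E_g\le\lambda$ by Eq.~(\ref{gs}). Finally, $Q[x_0+\delta x]=-L\,\delta x+O(\delta x^2)$ for constant $x_0>0$. The trial function $x=x_0+L^{-1}\Delta_1/c$ gives $\av\Delta/\cosh x_0$ as $c\to\infty$. Since $x_0$ can be arbitrarily small, statement 3 is established.

For statement 4 we first check that $\lambda$ is an isolated eigenvalue. Let $d=\Delta+cA[1]$ have its minimum at $k_0$. The optical theorem gives $-\im T(k_0,k_0)=\av{|T_{k_0}|^2}>0$, so $c|T|^2\ge b>0$ on $U\times U$ for a neighborhood $U$ of $k_0$. For $\varphi=1_U/(d-d(k_0)+\delta)$,
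\[
(\varphi,[H-d(k_0)+\delta]\varphi)\le\av\varphi-b\av\varphi^2 .
\]
This is negative for small $\delta$, by the divergence used in Eq.~(\ref{node}). Thus $\lambda$ lies below the essential spectrum. By the mixing assumption and the Perron--Frobenius argument, it is simple and $u>0$. If $B$ vanished, so would $(u(k)-u)T_k$ for every $k$. Then $u$ would be constant and $\Delta\equiv\lambda$, which is impossible at $\lambda=0$. Hence $B>0$.

The functional $\gamma Q$ is analytic and odd near $\gamma=0$, since $\gamma\to-\gamma$ means $w\to1/w$. Its expansion can be read off for $\gamma>0$. Completing the square in Eq.~(\ref{Q}), with $j=S^\dagger[(\gamma(k)-\gamma)T_k]$, gives
\[
(\gamma Q)(k)=(L\gamma)(k)-\bigl(j,(\gamma^{-1}-S^\dagger\gamma S)^{-1}j\bigr).
\]
The inverse operator is $\gamma+O(\gamma^3)$. Continuing the cubic polynomial $C$ to complex $\gamma$, we can write Eq.~(\ref{main}) as
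\begin{equation}
H\gamma-cC[\gamma]+O(\gamma^5)=\tfrac12z(1+\gamma^2).
\label{expand}
\end{equation}
Put $\gamma=mu+\gamma_\perp$ with $(u,\gamma_\perp)=0$. For small $\lambda$ the map $(\gamma_\perp,z)\mapsto H\gamma_\perp-z/2$ is invertible onto the continuous functions, because $\av u>0$. The implicit function theorem makes $\gamma_\perp$ and $z$ odd analytic functions of $m$ with real coefficients, and $\gamma_\perp=O(|\lambda m|+|m|^3)$. Projection on $u$ gives
\begin{equation}
\tfrac12\av u\,z=\lambda m-Bm^3+O(|\lambda m^3|+|m|^5).
\label{cubic}
\end{equation}

By Rouch\'e's theorem this equation has three small roots. None is real for $\im z>0$. The number with $\im m>0$ is therefore constant, and it equals one, as the case $\lambda=0$, $z=i\eta$ shows. Since $\im\gamma=(u+o(1))\im m$, that root is the physical one, and $\nu=(2u+o(1))\im m$. At real energy the DOS vanishes exactly when all three roots are real. For $\lambda>0$ the gap edge is thus the local maximum of $z(m)$, at $m^2\simeq\lambda/3B$. For $\lambda<0$ and $z=0$ the root is $m\simeq i(|\lambda|/B)^{1/2}$. For $\lambda=0$ and $\epsilon>0$ it is $m\simeq e^{i\pi/3}(\av u\epsilon/2B)^{1/3}$. These values give Eq.~(\ref{crit}).

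It remains to include self-consistency. Let the interaction be $V_0Y(k)Y(k')$, with $\av{Y^2}=1$ and $\av Y>0$, and write $\Delta=c\rho Y$. Measure energies in units of $c$ and define $F(\eta,\rho)=\av{Y\re w(i\eta)}$. The zero-temperature gap equation is $\rho=V_0\int_0^{\bar\epsilon/c}F\,d\eta$. In the weak-coupling limit the cutoff $\bar\epsilon$ tends to infinity at fixed $\Delta_0=2\bar\epsilon e^{-1/V_0}$, and the equation becomes
\begin{equation}
h(\rho)\equiv\int_0^\infty\Bigl[\frac1{\sqrt{1+\eta^2}}-\frac{F}{\rho}\Bigr]d\eta
=\ln\frac{\Delta_0}{c}.
\label{gapeq}
\end{equation}
Equation~(\ref{G}) gives $F/\rho=(Y,G^{-1}Y)$. Together with $|F|\le1$, $y\le1$ and the Cauchy--Schwarz inequality, it yields
\[
\frac{\av{Yy}^2}{\eta\av y}\le\frac F\rho\le\min\Bigl(\frac1\eta,\frac1\rho\Bigr).
\]
At large $\eta$ we have $w=i+\rho Y/\eta+O(\rho/\eta^2)$. Hence $h$ is continuous, and the upper bound gives $h\ge\ln2\rho-1$. As $\rho\to0$ we have $y\to1$, so the lower bound and Fatou's lemma give $h\to-\infty$.

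The derivative of the energy with respect to the amplitude is the residual of the gap equation. The ground state therefore minimizes
\[
\int_0^\rho\rho'h(\rho')\,d\rho'+\tfrac12\rho^2\ln(c/\Delta_0).
\]
By the limits just found, a minimizer $0<\rho<\infty$ exists for each $c$. Let $\rho_1,\rho_2$ be minimizers for $c_1<c_2$. Adding the two minimality inequalities gives $(\rho_2^2-\rho_1^2)\ln(c_2/c_1)\le0$, and Eq.~(\ref{gapeq}) excludes $\rho_1=\rho_2$. Thus $\rho$ decreases strictly, and by Eq.~(\ref{gapeq}) it goes from infinity to zero. By statement 2 there is a gap exactly when $1/\rho$ exceeds the value of Eq.~(\ref{cstar}) for $\Delta=Y$. The transition occurs once.

For a Born scatterer $P$ does not depend on $w$. For a point scatterer, $K=K_0$, Eq.~(\ref{rf}) gives the constant kernel $P=K_0^2/(1+K_0^2|\av w|^2)$. Differentiate $Gw=\rho Y+i\eta$ with respect to $\rho$, denoted by a dot, and take the real part of the scalar product with $\dot w$. The term with $\dot\Omega$ vanishes because $|w|=1$. The term with $\dot P$ equals $-\frac12\dot P\,\partial_\rho|\av w|^2\ge0$. Hence
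\[
\dot F\ge(\re\dot w,G\re\dot w)+(\im\dot w,G\im\dot w),\qquad
\dot F^2\le\frac F\rho\,(\re\dot w,G\re\dot w),
\]
the second being the Cauchy--Schwarz inequality. It follows that $0\le\dot F\le F/\rho$. The upper bound is strict at large $\eta$, where $\im\dot w\simeq-\rho Y^2/\eta^2$. By dominated convergence $h'=\rho^{-1}\int(F/\rho-\dot F)\,d\eta$ is continuous and positive, so $\rho(c)$ is differentiable with negative derivative. At the transition $\partial_\rho(\lambda/c)=\av{Yu^2}=-(u,Lu)/\rho<0$. This proves statement 5.

Two examples make the criterion explicit. For point impurities with phase shift $\delta$ we have $K=\tan\delta$ and $cL\varphi=\Gamma(\varphi-\av\varphi)$, where $\Gamma=c\sin^2\delta$. At the threshold $u\propto1/(\Delta+\Gamma)>0$ and $\av{\Delta/(\Delta+\Gamma)}=0$. This is the equation of Ref.~\cite{PP} with $1/\tau=\Gamma$. For rotationally symmetric impurities on a circular Fermi surface, with phase shifts $\delta_l$, the harmonic $e^{in\phi}$ is an eigenfunction of $L$ with eigenvalue
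\[
L_n=\tfrac12\sum_l\sin^2(\delta_{l+n}-\delta_l).
\]
For $\Delta=\Delta_s+\Delta_d\cos2\phi$ and $\Delta_s/\Delta_d\to+0$, Eq.~(\ref{estimate}) gives
\begin{equation}
c_\star L_2\simeq\Delta_d^2/2\Delta_s .
\end{equation}

This suggests an experimental test with defects of different range. The residual resistivity measures $L_1$, whereas both the suppression of $T_c$ \cite{kulic} and the opening of the gap in this state are set by $L_2$. The onset of activated behavior in the penetration depth should therefore follow the loss of $T_c$ rather than the resistivity. More generally, on one sheet two kinds of defects with the same normal-state rates $c|T|^2$ have the same threshold for a given OP. Their scattering phases enter Eq.~(\ref{crit}) only through $B$.

To summarize, the impurity-induced gap exists exactly when one of the linear operators (\ref{Hs}) is positive definite. For a sign-changing OP of nonzero average on one sheet, a single threshold separates a finite residual DOS from a gap that is monotonic in concentration at fixed OP. These results are exact within the $T$-matrix approximation, which omits crossed diagrams and rare-region tails \cite{balatsky}. We have not determined how often the self-consistent OP of a nonseparable interaction can cross the threshold. Nor have we excluded a jump of the OP at the transition for scatterers that are both strong and extended.

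\end{document}
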